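# Quantum capacity of fully correlated multi-level amplitude damping channels with cascade decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum capacity of a channel is defined by an optimization over arbitrarily many uses, which can rarely be evaluated without degradability. We study the fully correlated amplitude damping channel of two qutrits with all three transitions active, where the cascade through the intermediate level destroys degradability. We determine its quantum capacity whenever the top level survives with probability at most one half, and in an explicit region beyond that threshold. In these regions an optimal code uses only one of the two excited levels. We also show that the single-letter description fails just above the threshold: for every $n$, the coherent information per use increases strictly with the block length up to $n+1$ on an open set of channels. The second result also holds for the memoryless qutrit channel.

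## I. Introduction

The quantum capacity is the highest rate at which quantum information can be sent reliably through a noisy channel. It equals the regularized coherent information [1]. For degradable channels the regularization can be dropped [2], but in general no fixed number of uses is sufficient [3]. Exact capacities of physically motivated non-degradable channels are therefore scarce.

Energy relaxation is one of the basic sources of noise. Giovannetti and Fazio found the quantum capacity of the qubit amplitude damping channel [4], and D'Arrigo *et al.* treated its fully correlated version [5]. Chessa and Giovannetti introduced multi-level amplitude damping (MAD) channels and solved several qutrit families [6]. For the ladder $2\to1\to0$ they obtained, away from limiting cases, a numerical lower bound. Sk and Panigrahi studied the fully correlated qutrit channel [7]. They found its quantum capacity on the V-type and $\Lambda$-type surfaces and on one further surface, and left the $\Xi$-type and generic three-rate channels open.

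Since then, Smith and Wu have studied additivity for simple non-degradable channels, including the $\Lambda$-type channel [8]. Cocciaretto and Giovannetti have characterized degradable and antidegradable MAD channels in every dimension and computed capacities by reduction to degradable channels on fewer levels [9]. Single-letter formulas have been obtained for channels with sufficiently low noise [10]. The regularization of the classical capacity has been removed for amplitude damping [11] and for phase-covariant channels [12]. To our knowledge, these works do not give the quantum capacity of a strongly damped cascade in which each excited level is more likely to survive than to decay to the ground state.

This paper addresses that regime. Theorem 1 gives the capacity of the fully correlated channel on a three-dimensional region of parameters. Theorem 2 shows that, immediately outside this region, no fixed block length gives the capacity. In contrast to the constructions of Ref. [3], the dimension here does not grow with the block length.

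We use three existing ideas. Log-determinant representations of entropy and their convexity properties were applied to amplitude damping in Ref. [11]. Our telescoping of entropies [13] in two opposite orders is a form of the symmetric side channel bound [14], and both orders also appear in Ref. [15]. The superadditivity proof builds on the logarithmic singularity method of Siddhu and Griffiths [16]. The new ingredient in the converse is a correction term that makes a one-use inequality valid and is then removed by data processing.

Section II defines the model and Sec. III collects its properties. Section IV treats the quantum capacity and Sec. V treats superadditivity. Section VI concludes. The longer proofs are in the appendices.

## II. The Model

One use of the channel acts on a pair of qutrits, and different pairs are affected independently. We write $|0\rangle,|1\rangle,|2\rangle$ for $|00\rangle,|11\rangle,|22\rangle$. The six states $|ij\rangle$ with $i\ne j$ do not decay. We call them spectators and label them by $g$. The channel $\Phi$ has the isometry

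$$
\begin{aligned}
V|0\rangle&=|0,e_0\rangle,\qquad V|g\rangle=|g,e_0\rangle,\\
V|1\rangle&=\sqrt u\,|1,e_0\rangle+\sqrt a\,|0,e_a\rangle,\\
V|2\rangle&=\sqrt t\,|2,e_0\rangle+\sqrt b\,|0,e_b\rangle+\sqrt c\,|1,e_c\rangle,
\end{aligned}\tag{1}
$$

with orthonormal environment states, $u=1-a$ and $t=1-b-c$. In the notation of Ref. [7], $a=p_1$, $t=(1-p_2)(1-p_3)$ and $c=\Theta p_{123}$. We allow all probabilities $a,b,c$ with $b+c\le1$.

Let $M$ be the number of stable levels, including $|0\rangle$. The fully correlated channel has $M=7$ and the memoryless qutrit channel has $M=1$. We abbreviate

$$
d_1=u-a,\quad d_2=t-b,\quad r=a/u,\quad \mu=1-r,\quad \theta=2t-1=d_2-c .
$$

Logarithms are natural, and $S(A)=-\operatorname{Tr}A\log A$ for every $A\ge0$, normalized or not.

## III. Channel properties

### A. Complementary channel and degradability

Tracing out the receiver in Eq. (1) gives the complementary channel $\tilde\Phi$. Suppose that $a\le1/2$ and that the input avoids level 2. Then $\tilde\Phi=\mathcal D\circ\Phi$, where $\mathcal D$ has the Kraus operators

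$$
|e_0\rangle\langle0|+\sqrt r\,|e_a\rangle\langle1|,\qquad \sqrt\mu\,|e_0\rangle\langle1|,\qquad |e_0\rangle\langle g| .\tag{2}
$$

On the full input space, the generic channel is neither degradable nor antidegradable [7].

### B. Covariance and composition

The channel commutes with conjugation by diagonal unitaries. An extra decay of level 1 before the channel increases $a$, and an extra decay of level 2 after it increases $b$ or $c$. The quantum capacity is therefore non-increasing in each of $a,b,c$, as in Ref. [6]. It is also continuous in the channel [13].

## IV. Quantum capacity

For an input $\rho$ on $n$ uses, let

$$
I_c(\rho)=S(\Phi^{\otimes n}(\rho))-S(\tilde\Phi^{\otimes n}(\rho)),\qquad Q_n=\max_{\rho\ \rm state}I_c(\rho).
$$

The quantum capacity is $Q=\sup_nQ_n/n$ [1]. The function $I_c$ is homogeneous of degree one on positive operators. We write $N_j$ for the expected number of sites of $\rho$ in level $j$.

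### A. Inputs with a single excited level

For $x\ge1$ and $t>b$ define

$$
y(x;t,b)=\Big(1-\frac bt\Big)\Big(\frac bt\Big)^{b/(t-b)}x^{-(1-t)/(t-b)},\tag{3}
$$

with $0^0=1$, and put $y=0$ for $t\le b$. Let $y_1(x)=y(x;u,a)$ and $y_2(x)=y(x;t,b)$. These functions are non-increasing in $x$ and take values in $[0,1]$. Hence there are unique numbers $x_j,q_j$ with

$$
x_j=M+y_j(x_j),\qquad q_j=\log x_j .\tag{4}
$$

Both rates $q_j$ are achievable. Suppose $t>b$ and put $v=y_2(x_2)/d_2\le1/t$. Take the diagonal input with weight $v$ on level 2, weight $1-bv>0$ on level 0, and weight 1 on each spectator. The receiver has $M$ eigenvalues equal to 1, together with $tv$ and $cv$. The environment has the eigenvalues $x_2$, $bv$ and $cv$. By Eq. (3), the coherent information is $[x_2+(1-t)v]\log x_2$, and the bracket is the trace of the input.

The same construction with $(t,b,c)$ replaced by $(u,a,0)$ uses level 1 and gives $q_1$. We call this normalized input $\sigma$. If $y_j=0$, the stable levels give the rate $\log M$. Thus, for all parameters,

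$$
Q\ge Q_1\ge\max\{q_1,q_2\}.\tag{5}
$$

### B. Three decay rate channel

**Theorem 1.** *Let $M=7$.*

*(i) If $t\le1/2$, then $Q=Q_1=\max\{q_1,q_2\}$.*

*(ii) If $t>1/2$ and $d_2\,y_1(x_2)\le c\,y_2(x_2)$, then $Q=Q_1=q_2$.*

The condition in (ii) always holds for $a\ge1/2$. The theorem therefore covers every channel in which some excited level decays with probability at least one half, including the $\Xi$-type channels with this property. The cases $ac=0$, $a\ge1/2$ and $t\le b$ are of the kind studied in Refs. [6,7,9]. The new content is the cascade region $0<a<1/2$, $t>b$, $c>0$. It rests on the following bound, proved in Appendix A.

**Proposition 1.** *Let $M=7$, $0<a<1/2$, $t>b$ and $c>0$. Choose $0<y'\le\mu$. If $\theta\le0$, put $y''=0$ and $\bar y=y'$. If $\theta>0$, choose $y''>0$ and define $\bar y$ by*

$$
\bar y^{\,d_2}=(d_2y'/c)^c\,(d_2y''/\theta)^\theta .
$$

*With $x=7+y'+y''$, every state on $n$ uses satisfies*

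$$
I_c(\rho)\le n\log x+d_1N_1\log\frac{y_1(x)}{y'}+d_2N_2\log\frac{y_2(x)}{\bar y}.\tag{6}
$$

*Proof of Theorem 1.* Assume first that $a>0$, $t>b$ and $c>0$. In case (i), take $x=\max\{x_1,x_2\}$ and $y'=x-7$. In case (ii), take $x=x_2$, $y'=c\,y_2(x)/d_2$ and $y''=\theta\,y_2(x)/d_2$. In both cases

$$
0<y'<1,\qquad y_1(x)\le y',\qquad y_2(x)\le\bar y .
$$

Keep $x$ fixed and lower $a$ until $y_1(x)=y'$. This is possible because $y_1(x)$ is continuous in $a$ and equals 1 at $a=0$, and it cannot decrease $Q$. Now $0<a<1/2$, and Eq. (3) gives $y'\le\mu$. Equation (6) yields $Q\le\log x$, which matches Eq. (5).

If $t\le b$, lower $b$ until $t=b$, which leaves $q_1$ and $q_2$ unchanged. This case and the cases $a=0$ or $c=0$ are limits of those just treated. They follow from the continuity of $Q$, $q_1$ and $q_2$. ∎

### C. Behaviour at the threshold

For $0<a<1/2$, the diagonal outputs give

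$$
I_c(\sigma+\epsilon|2\rangle\langle2|)=(1+\epsilon)q_1+\theta\,\epsilon\log(1/\epsilon)+O(\epsilon),\tag{7}
$$

locally uniformly in the parameters. Hence $Q_1>q_1$ as soon as $t>1/2$.

As an example, consider the equal-rate channel $\Phi_{(p,p,p)}$, whose quantum capacity was left open in Ref. [7]. It has $a=b=p$ and $t=(1-p)^2$. Each factor in Eq. (3) is non-decreasing in $t$, so $q_2\le q_1$. For $p>0$, its capacity therefore equals $q_1$ if and only if $p\ge1-1/\sqrt2$.

**Corollary.** *Let $M=7$, and fix a point with $t=1/2$, $0<a<1/2$, $c>0$ and $q_2<q_1$. There are constants $\lambda,\lambda'>0$ such that, at all nearby points with $\theta>0$,*

$$
e^{-\lambda'/\theta}\le Q-q_1\le e^{-\lambda/\theta}.
$$

*Proof.* The lower bound follows from Eq. (7), with $\theta\log(1/\epsilon)$ a large constant. For the upper bound, take $y'=y_1(x_1)$ and $y''=e^{-\lambda/\theta}$ in Proposition 1. Then $y_1(x)\le y'$. Moreover, $d_2\log(\bar y/y_2(x))$ tends to $c\log(y_1(x_1)/y_2(x_1))-\lambda$, which is positive for small $\lambda$. Hence $Q\le\log(x_1+y'')$. ∎

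### D. Memoryless channel

A bound with a weaker level-2 coefficient holds for any number of stable levels. It is also proved in Appendix A.

**Proposition 2.** *Let $M\ge1$, $0<a<1/2$ and $b<t\le1/2$. For $y'>0$ and $x=M+y'$, every state on $n$ uses satisfies*

$$
I_c(\rho)\le n\log x+d_1N_1\log\frac{y_1(x)}{y'}-N_2\big[(1-t)\log x+d_2\log y'\big].\tag{8}
$$

In this range, $Q=q_1$ whenever $(1-t)q_1+d_2\log y_1(x_1)\ge0$. If $b=0$, the bracket equals $d_2\log(y'/y_2(x))$, and the choice $x=\max\{x_1,x_2\}$ gives $Q=\max\{q_1,q_2\}$. For $M=1$ this determines the capacity of the ladder channel of Ref. [6] for $0<a<1/2\le c<1$.

## V. Superadditivity

Theorem 1 cannot be extended to a formula $Q=Q_n/n$ for all parameters, whatever the value of $n$.

**Theorem 2.** *Fix $M\ge1$, $0<a_*<1/2$ and $n\ge1$. For every sufficiently small $c_*>0$ there are constants $\Lambda_1>\dots>\Lambda_{n+1}>0$ such that*

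$$
\frac{Q_k}{k}-q_1=\exp\Big[-\frac{\Lambda_k+o(1)}{\theta}\Big],\qquad 1\le k\le n+1,\tag{9}
$$

*as $(a,b,c)\to(a_*,\tfrac12-c_*,c_*)$ with $\theta>0$. In particular, on a nonempty open set of parameters,*

$$
Q_1<\frac{Q_2}{2}<\dots<\frac{Q_{n+1}}{n+1}\le Q .
$$

For $M=7$ these channels are generated by the Lindblad equation of Ref. [7], with a small rate $\Gamma_3$. The proof is in Appendix B. Near the threshold, an optimal input consists of $\sigma^{\otimes k}$ and a rare level-2 excitation. Spreading this excitation coherently to one more site raises the entropy of the receiver faster than that of the environment.

## VI. Conclusion

We have found the quantum capacity of the fully correlated qutrit MAD channel for all $t\le1/2$ and in the region of Theorem 1(ii). Just above $t=1/2$, arbitrarily long blocks improve the coherent information, for both the correlated and the memoryless channel.

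We have not determined the capacity in the rest of the region $t>1/2$, where Proposition 1 supplies an upper bound. The open set in Theorem 2 depends on $n$, so it also remains open whether a single MAD channel needs unbounded block length.

## Appendix A: Proof of the converse bounds

### 1. Entropy and determinants

For $s>0$ put $J_s(A)=\log\det(1+A/s)$. This function is increasing and concave in $A\ge0$. For $B\ge0$, the increment $J_s(A+B)-J_s(A)$ is decreasing in $A$.

If $j$ is locally integrable on $[0,\infty)$ and $j(s)=\kappa/s+O(s^{-2})$ at infinity, define

$$
\langle j\rangle=\lim_{L\to\infty}\Big[\int_0^Lj(s)\,ds-\kappa(1+\log L)\Big].
$$

Direct integration and a change of variable give

$$
\langle J_s(A)\rangle=S(A),\qquad \langle w\,j(ws)\rangle=\langle j\rangle+\kappa\log w .\tag{A1}
$$

The operation $\langle\cdot\rangle$ is linear. It preserves pointwise inequalities between functions with the same $\kappa$, and all inequalities integrated below are of this kind.

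**Lemma 1.** *For a rectangular matrix $X$ and positive definite $\alpha,\pi$, let $\ell(\alpha,\pi)=\log\det(1+\alpha X\pi X^\dagger)$. This function is increasing and concave in each argument separately. If $\alpha_0$ and $\alpha_1$ commute, then*

$$
\ell\big(\alpha_0^r\alpha_1^\mu,\,(r\pi_0^{-1}+\mu\pi_1^{-1})^{-1}\big)\le r\,\ell(\alpha_0,\pi_0)+\mu\,\ell(\alpha_1,\pi_1).
$$

*Proof.* The first statement follows from the same properties of $\log\det$. For the second, write $\pi_0=GG^\dagger$ and $\pi_1=GKG^\dagger$ with $K$ positive and diagonal. The harmonic mean on the left is at most $GK^\mu G^\dagger$. Work in a common eigenbasis of $\alpha_0$ and $\alpha_1$. By the Cauchy–Binet formula,

$$
\det(1+\alpha_0^{1-\lambda}\alpha_1^\lambda XGK^\lambda G^\dagger X^\dagger)
$$

is a sum of exponentials in $\lambda$ with nonnegative coefficients. It is therefore log-convex. Evaluate it at $\lambda=0,\mu,1$. ∎

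### 2. Two scalar inequalities

For $z\ge0$ define $f$ and $\hat f$ by

$$
\frac1{1+z}=f(z)^r\Big(1+\frac z\mu\Big)^{-\mu},\qquad
\frac1{1+z/2}=r\hat f(z)+\frac{\mu}{1+z/(2\mu)} .\tag{A2}
$$

**Lemma 2.** *The function $f$ decreases from $f(0)=1$. Moreover, $f\le\hat f$ and*

$$
r f(7rz/2)+\frac{\mu}{1+7z/\mu}\le\frac1{1+z}.\tag{A3}
$$

*Proof.* Put $\beta=1+\mu$. Then $1/\hat f=1+z^2/(4\mu+2\beta z)$, and

$$
-(\log f)'=\frac{z}{\mu+\beta z+z^2},\qquad
-(\log\hat f)'=\frac{z(4\mu+\beta z)}{(2\mu+\beta z)(4\mu+2\beta z+z^2)} .
$$

The first expression is at least the second, because

$$
(2\mu+\beta z)(4\mu+2\beta z+z^2)-(4\mu+\beta z)(\mu+\beta z+z^2)=4\mu^2+3\mu\beta z+(1+\mu^2)z^2 .
$$

Hence $f$ is decreasing and $f\le\hat f$.

Next we show that $1/f\ge r+z/3$. If $\mu\le1/3$, then

$$
1/f\ge1/\hat f\ge1+\frac z{2\beta}-\frac\mu{\beta^2}\ge r+\frac{3z}8 .
$$

If $\mu\ge1/3$, then

$$
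1/f=(1+z)\Big(1+\frac r\mu\,\frac z{1+z}\Big)^{-\mu/r}\ge(1+z)e^{-z/(1+z)}\ge\frac{2+z}{e}\ge r+\frac z3 .
$$

It follows that $rf(7rz/2)\le\min\{r,\,6/(6+7z)\}$. Finally,

$$
\frac1{1+z}-\frac{\mu^2}{\mu+7z}
=r+\frac{z(6\mu-7rz)}{(1+z)(\mu+7z)}
=\frac6{6+7z}+\frac{(7rz-6\mu)(\mu+\beta z)}{(1+z)(\mu+7z)(6+7z)} .
$$

One of the two remainders is nonnegative, which proves Eq. (A3). ∎

### 3. One use with a side system

Put $h=\min\{c,d_2\}$. If $c>h$, replace the term $\sqrt c\,|1,e_c\rangle$ in Eq. (1) by $\sqrt h\,|1,e_c\rangle+\sqrt{c-h}\,|*,e_*\rangle$, with new orthogonal labels. The receiver recovers $\Phi$ by mapping $*$ to 1, so the replacement cannot decrease $I_c(\rho)$. The new labels add identical orthogonal blocks to the two outputs of one use. These blocks cancel in the entropy difference below and are omitted.

Let $\sum_j|j\rangle_A|X_j\rangle_{R\bar R}$ be a pure state. Regard $X_j$ as a matrix from $\bar R$ to $R$, and put

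$$
\rho_j=X_jX_j^\dagger,\quad \nu_j=\operatorname{Tr}\rho_j,\quad U=a\rho_1+b\rho_2,\quad Z=h\rho_2 .
$$

A prime on a matrix or functional denotes the substitution $X_j\to X_j^\dagger$ for all $j$. Up to complex conjugation, this exchanges $R$ and $\bar R$. Define

$$
C_s=b\rho_2'+X_0^\dagger(1+U/s)^{-1}X_0,
$$

which is increasing in $s$.

Apply the isometry $A\to BE$. The state on $BR$ is $\mathbf x\mathbf x^\dagger+|0\rangle\langle0|\otimes U+|1\rangle\langle1|\otimes Z$, where $\mathbf x$ is the column with blocks $X_0,\sqrt uX_1,\sqrt tX_2,X_g$. Sylvester's determinant identity and $S(ER)=S(B\bar R)$ give

$$
S(BR)=\Big\langle J_s(U)+J_s(Z)+J_s\Big(\sum_g\rho_g'+C_s+d_2\rho_2'+uX_1^\dagger(1+Z/s)^{-1}X_1\Big)\Big\rangle,\tag{A4}
$$

$$
S(ER)=\Big\langle J_s(U')+J_s(Z')+J_s\Big(\sum_g\rho_g+C_s'+d_2\rho_2+uX_1(1+Z'/s)^{-1}X_1^\dagger\Big)\Big\rangle.\tag{A5}
$$

### 4. The correction term

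Let $\mathcal Z=|1\rangle\langle1|\otimes Z$ and $\mathcal E=YY^\dagger$, where

$$
Y=\begin{pmatrix}X_0&\sqrt aX_1&\sqrt bX_2\\ \sqrt aX_1&0&0\\ \sqrt bX_2&0&0\end{pmatrix}.
$$

Both $\mathcal E$ and $\mathcal Z$ are images of $\rho_{AR}$ under completely positive maps acting on $A$ alone. With $D(A\|B)=\operatorname{Tr}A(\log A-\log B)$, define

$$
\varphi(R)=-\int_{\mu/r}^{1/r}D\Big(\mathcal E\,\Big\|\,\mathcal E+\frac{\mathcal Z}{2\lambda}\Big)d\lambda .
$$

Relative entropy does not increase under partial trace. Hence, for any further system $\Omega$,

$$
\varphi(R\Omega)\le\varphi(R).\tag{A6}
$$

For a positive function $\alpha(z)=1+O(z)$, put

$$
H[\alpha]=\big\langle J_s(U)+J_s\big(C_s+aX_1^\dagger\alpha(rZ/s)X_1\big)\big\rangle .
$$

As in Eq. (A4), $S(\mathcal E+\lambda\mathcal Z)-S(\lambda\mathcal Z)=H[(1+\lambda z/r)^{-1}]$. In particular $H[1]=S(\mathcal E)$. Since $Y'=Y^\dagger$, we have $H'[1]=H[1]$.

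The function $\Delta(A,B)=S(A)+S(B)-S(A+B)$ is homogeneous of degree one, and $\partial_\lambda\Delta(\lambda\mathcal E,\mathcal Z/2)=-D(\mathcal E\|\mathcal E+\mathcal Z/(2\lambda))$. Integrating gives

$$
H[1]-\varphi(R)=\frac1rH\Big[\frac1{1+z/2}\Big]-\frac\mu rH\Big[\frac1{1+z/(2\mu)}\Big].
$$

Concavity of $H$ and the second identity in Eq. (A2) bound the right side from below by $H[\hat f]\ge H[f]$. Lemma 1 with $\pi_0=\pi_1$, and the first identity in Eq. (A2), bound it from above. Thus

$$
H[f(z)]\le H[1]-\varphi(R)\le H[f(z/2)].\tag{A7}
$$

### 5. Entropy of the receiver

Dephasing the spectators can only increase $S(BR)$. It removes $\sum_g\rho_g'$ from Eq. (A4) and adds $\sum_gS(\rho_g)$. The last term of Eq. (A4) then equals $J_s(C_s+d_2\rho_2')+j(s)$, where

$$
j(s)=\log\det\Big(1+\frac us(1+Z/s)^{-1}X_1\big(1+(C_s+d_2\rho_2')/s\big)^{-1}X_1^\dagger\Big).
$$

Since $C_s\ge b\rho_2'$,

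$$
J_s(C_s+d_2\rho_2')\le J_s(C_s)+J_s(t\rho_2')-J_s(b\rho_2').
$$

Since $C_s\ge C_{rs}$ and $d_2\rho_2'\ge Z'$,

$$
1+\frac{C_s+d_2\rho_2'}s\ge r\Big(1+\frac{C_{rs}}{rs}\Big)+\mu\Big(1+\frac{Z'}{\mu s}\Big).
$$

Lemma 1 and Eq. (A2) therefore give $j(s)\le rj_0(rs)+\mu j_1(\mu s)$, with

$$
\begin{aligned}
j_0(s)&=\log\det\Big(1+\frac asf(rZ/s)X_1(1+C_s/s)^{-1}X_1^\dagger\Big),\\
j_1(s)&=\log\det\Big(1+\frac{d_1}s(1+Z/s)^{-1}X_1(1+Z'/s)^{-1}X_1^\dagger\Big).
\end{aligned}
$$

Using Eq. (A1), we obtain

$$
\begin{aligned}
S(BR)\le{}&\sum_gS(\rho_g)+S(Z)+H[f]+\langle j_1\rangle\\
&+S(t\rho_2)-S(b\rho_2)+\nu_1(a\log r+d_1\log\mu).
\end{aligned}\tag{A8}
$$

### 6. Entropy of the environment

Put $w_0=1/x$, $w_1=y'/x$ and $w_2=y''/x$. Then $7w_0+w_1+w_2=1$, $w_0\le1/7$ and $w_1\le\mu/7$. Equation (A3) implies

$$
u(1+Z'/s)^{-1}\ge af\Big(\frac{rZ'}{2w_0s}\Big)+d_1\Big(1+\frac{Z'}{w_1s}\Big)^{-1}.\tag{A9}
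$$

Define

$$
A_0(s)=C_s'+aX_1f\Big(\frac{rZ'}{2s}\Big)X_1^\dagger,\qquad A_1(s)=Z+d_1X_1(1+Z'/s)^{-1}X_1^\dagger .
$$

The last matrix argument in Eq. (A5) is then at least

$$
\sum_g\rho_g+A_0(w_0s)+A_1(w_1s)+(d_2-h)\rho_2 .
$$

Concavity gives $J_s(\sum_iK_i)\ge\sum_i\lambda_iJ_{\lambda_is}(K_i)$ for any probability vector $(\lambda_i)$. Give weight $w_0$ to each spectator and to $A_0$, weight $w_1$ to $A_1$, and weight $w_2$ to the last term, which is absent if $\theta\le0$. Since $J_s(A_1(s))=J_s(Z)+j_1(s)$, Eq. (A1) yields

$$
\begin{aligned}
S(ER)\ge{}&\sum_gS(\rho_g)+2S(Z)+H'[f(z/2)]+\langle j_1\rangle+S((d_2-h)\rho_2)\\
&+[1-u\nu_1-(1-b)\nu_2]\log w_0+(d_1\nu_1+h\nu_2)\log w_1+(d_2-h)\nu_2\log w_2 .
\end{aligned}\tag{A10}
$$

Subtract Eq. (A10) from Eq. (A8). By Eq. (A7) and its primed version,

$$
H[f]-H'[f(z/2)]\le\varphi(\bar R)-\varphi(R).
$$

The terms in $S(\rho_2)$ cancel, because $S(\lambda\rho_2)=\lambda S(\rho_2)-\nu_2\lambda\log\lambda$ and $t=b+h+(d_2-h)$. Collecting the scalar terms with Eq. (3) gives

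$$
S(BR)-S(ER)\le\log x+d_1\nu_1\log\frac{y_1(x)}{y'}+d_2\nu_2\log\frac{y_2(x)}{\bar y}+\varphi(\bar R)-\varphi(R).\tag{A11}
$$

### 7. Proof of Proposition 1

Purify $\rho$ by $\Omega$. For site $i$, apply the isometry at all other sites, and put

$$
R_i^+=B_{<i}E_{>i},\qquad R_i^-=E_{<i}B_{>i}.
$$

The state on $A_iR_i^+R_i^-\Omega$ is pure. For either sign, the sum $\sum_i[S(B_iR_i^\pm)-S(E_iR_i^\pm)]$ telescopes to $S(B^n)-S(E^n)$. Apply Eq. (A11) with $R=R_i^+$ and with $R=R_i^-$. The corrections at site $i$ add up to

$$
[\varphi(R_i^-\Omega)-\varphi(R_i^-)]+[\varphi(R_i^+\Omega)-\varphi(R_i^+)],
$$

which is nonpositive by Eq. (A6). Averaging the two sums proves Eq. (6). ∎

### 8. Proof of Proposition 2

Here $h=d_2$, so $Z'=d_2\rho_2'$. Dephase the receiver's spectators as before, and put

$$
L_s=\sum_g\rho_g+C_s'+Z,\quad K_B=C_s+uX_1^\dagger(1+Z/s)^{-1}X_1,\quad K_E=uX_1^\dagger(1+L_s/s)^{-1}X_1 .
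$$

Since $L_s\ge Z$, we have $K_E\le K_B$. The receiver's integrand contains $Z'$ only through $J_s(K_B+Z')$. By Sylvester's identity, the integrand of Eq. (A5) equals $J_s(U')+J_s(L_s)+J_s(K_E+Z')$. Increments of $J_s$ are decreasing, so deleting $Z'$ from both integrands cannot decrease their difference.

Now repeat Secs. 5 and 6 with $Z'$ deleted and $f$ replaced by 1. The receiver's estimate remains valid because $f\le1$. Equation (A9) becomes $u=a+d_1$, so any weights with $Mw_0+w_1=1$ are allowed. In Eq. (A8) the term $S(t\rho_2)-S(b\rho_2)$ disappears, and in Eq. (A10) one term $S(Z)$ disappears. Since $H[1]=H'[1]$,

$$
S(BR)-S(ER)\le\log x+d_1\nu_1\log\frac{y_1(x)}{y'}-\nu_2[(1-t)\log x+d_2\log y'] .
$$

Telescoping proves Eq. (8). ∎

## Appendix B: Proof of Theorem 2

We fix a block length $k$ and omit tensor powers on channels. Let $\Pi_B$ project onto strings that contain level 2, and let $\Pi_E$ project onto strings that contain $e_b$ or $e_c$. We call $(a_*,\frac12-c_*,c_*)$ the critical point.

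### 1. An entropy expansion

**Lemma 3.** *Let*

$$
A=\begin{pmatrix}A_0+\epsilon A_1&\sqrt\epsilon\,W^\dagger\\ \sqrt\epsilon\,W&\epsilon A_2\end{pmatrix}\ge0,
$$

*where $A_0,A_1,A_2,W$ are bounded and $A_0$ is bounded below by a positive constant. Put $\Sigma=A_2-W(A_0+\epsilon A_1)^{-1}W^\dagger$. Then, uniformly as $\epsilon\to0$,*

$$
S(A)=S(A_0)+\epsilon\log\frac1\epsilon\operatorname{Tr}\Sigma+\epsilon S(\Sigma)-\epsilon\operatorname{Tr}\big[(A_1+W^\dagger WA_0^{-1})(1+\log A_0)\big]+o(\epsilon).
$$

*Proof.* Conjugate by the exponential of the anti-Hermitian off-diagonal matrix with lower block $\sqrt\epsilon\,WA_0^{-1}$. Up to $O(\epsilon^{3/2})$, the result is block diagonal, with blocks $A_0+\epsilon(A_1+\frac12\{A_0^{-1},W^\dagger W\})$ and $\epsilon\Sigma$. The error changes the entropy by $O(\epsilon^{3/2}\log(1/\epsilon))$. Expand the entropy of the first block to first order. ∎

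### 2. The optimizer at the critical point

At the critical point, Proposition 2 with $x=x_1$ gives

$$
I_c(\rho)\le kq_1-\kappa N_2,\qquad \kappa=\tfrac12q_1+c_*\log y_1(x_1).\tag{B1}
$$

For small $c_*$ we have $\kappa>0$, so every optimizer avoids level 2. For an input that avoids level 2, substituting the eigenvalues from Sec. IV A gives

$$
kq_1-I_c(\rho)=D\big(\Phi(\rho)\|\Phi(\sigma)^{\otimes k}\big)-D\big(\tilde\Phi(\rho)\|\tilde\Phi(\sigma)^{\otimes k}\big)\ge0 .\tag{B2}
$$

The inequality is data processing under $\mathcal D$, and it holds for all $b,c$.

Petz's theorem [17] states that equality in data processing holds only if the Petz recovery map of the second state also recovers the first. Equality in Eq. (B2) therefore makes $\Phi(\rho)$ a fixed point of $(\mathcal R\circ\mathcal D)^{\otimes k}$, where $\mathcal R$ is the Petz map of $\mathcal D$ at $\Phi(\sigma)$.

By Eq. (2), $\mathcal R\circ\mathcal D$ acts on populations as a stochastic matrix with positive entries. It multiplies the coherence between levels 0 and 1 by $\sqrt{r/x_1}<1$ and erases all other coherences. Its powers thus converge to the constant channel with output $\Phi(\sigma)$. Since $\Phi$ is injective on these inputs, equality forces $\rho=\sigma^{\otimes k}$.

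### 3. The exponent $\Lambda_k$

Let the parameters tend to the critical point with $\theta>0$, and put $G_k=Q_k-kq_1$. Equation (7) gives $G_k>0$, so by Eq. (B2) an optimizer has some weight on level 2. Separating the strings without and with level 2, we write it as a multiple of

$$
\begin{pmatrix}\rho_0&\sqrt\epsilon\,\chi^\dagger\\ \sqrt\epsilon\,\chi&\epsilon\tau\end{pmatrix},
$$

where $\rho_0$ and $\tau$ are states. Positivity bounds $\chi$. Uniqueness at the critical point gives $\epsilon\to0$ and $\rho_0-\sigma^{\otimes k}\to0$.

Let $\tau_l$ be the probability that $\tau$ has exactly $l$ sites in level 2. Applying Lemma 3 to both outputs gives

$$
(1+\epsilon)G_k=I_c(\rho_0)-kq_1+\epsilon\log\frac1\epsilon\Big[\sum_l\tau_l\big(t^l-(1-t)^l\big)-\mathcal K(\chi)\Big]+\epsilon F+o(\epsilon).\tag{B3}
$$

Here $F$ is bounded and continuous in $\rho_0,\chi,\tau$ and the channel parameters, and

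$$
\mathcal K(\chi)=\operatorname{Tr}\Phi(\chi)\Phi(\rho_0)^{-1}\Phi(\chi)^\dagger-\operatorname{Tr}\tilde\Phi(\chi)\tilde\Phi(\rho_0)^{-1}\tilde\Phi(\chi)^\dagger ,
$$

with inverses taken on the supports. The $O(\epsilon)$ contributions of $\tau$ to the off-diagonal output blocks are absorbed in $o(\epsilon)$.

We claim that $\mathcal K$ is positive definite at the critical point with $\rho_0=\sigma^{\otimes k}$. Each of its two forms is then a tensor product of one-site forms. At one site, the operators that avoid level 2 are orthogonal in both forms to the operators $|2\rangle\langle j|$ with $j\ne2$.

On the first subspace, the environment's form is at most the receiver's. This follows from the inequality $\mathcal D(X)\mathcal D(A)^{-1}\mathcal D(X)^\dagger\le\mathcal D(XA^{-1}X^\dagger)$ for completely positive maps [18]. On the second subspace both forms are diagonal, and their ratios are

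$$
0\quad(j=g),\qquad \frac b{tx_1}\quad(j=0),\qquad \frac{b+cuv/x_1}t\quad(j=1),
$$

where $v=y_1(x_1)/d_1$. All three are smaller than 1, because $t=b+c$, $c>0$ and $uv\le1<x_1$. Every component of $\chi$ has at least one site in the second subspace, which proves the claim.

By continuity, $\mathcal K$ is uniformly positive definite nearby. Since $G_k>0$ and $I_c(\rho_0)\le kq_1$, Eq. (B3) forces $\chi\to0$. Consequently

$$
G_k\le\epsilon\Big[(\omega(\tau)+o(1))\,\theta\log\frac1\epsilon+F_k(\tau)+o(1)\Big],\tag{B4}
$$

where $\omega(\tau)=\sum_ll\,2^{1-l}\tau_l\in[2^{1-k},1]$. The function $F_k$ is evaluated at the critical point:

$$
\begin{aligned}
F_k(\tau)&=\lim_{\epsilon\to0}\epsilon^{-1}\big[I_c(\sigma^{\otimes k}+\epsilon\tau)-kq_1(1+\epsilon\operatorname{Tr}\tau)\big]\\
&=S(\Pi_B\Phi(\tau)\Pi_B)-S(\Pi_E\tilde\Phi(\tau)\Pi_E)+\operatorname{Tr}L\tau .
\end{aligned}\tag{B5}
$$

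The matrix $L$ is diagonal and depends continuously on $c_*\ge0$. Both $F_k$ and $\omega$ are homogeneous of degree one, and Eq. (B1) gives $F_k(\tau)\le-\kappa N_2(\tau)$. Hence

$$
\Lambda_k=\min_\tau\frac{-F_k(\tau)}{\omega(\tau)}>0,
$$

where $\tau$ ranges over states supported on strings that contain level 2.

Since $G_k>0$, Eq. (B4) implies $\theta\log(1/\epsilon)\ge\Lambda_k-o(1)$. It then gives $G_k\le\exp[-(\Lambda_k-o(1))/\theta]$. For the reverse bound, apply the same expansion to $\sigma^{\otimes k}+\epsilon\tau$, with a minimizing $\tau$ and $\epsilon=e^{-(\Lambda_k+\eta)/\theta}$ for arbitrary $\eta>0$. This proves Eq. (9). It remains to show that $\Lambda_{k+1}<\Lambda_k$.

### 4. The minimizers for small $c_*$

The second line of Eq. (B5) is jointly continuous in $\tau$ and $c_*\ge0$. At $c_*=0$ it gives $F_k(|2\rangle\langle2|\otimes\sigma^{\otimes(k-1)})=-q_1/2$. As $c_*\to0$, every minimizer therefore satisfies

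$$
\kappa N_2(\tau)\le-F_k(\tau)\le\Lambda_k\le q_1/2+o(1).
$$

Since $\kappa\to q_1/2$, every limit point $\tau$ has $\tau_1=1$ and $F_k(\tau)=-q_1/2$ at $c_*=0$.

At $c_*=0$, add $|e_b\rangle\langle2|$ to the first Kraus operator in Eq. (2). The resulting channel maps $\Pi_B\Phi(\tau)\Pi_B$ to $\Pi_E\tilde\Phi(\tau)\Pi_E$. By concavity of conditional entropy, $F_k$ is then concave. By covariance, dephasing $\tau$ cannot decrease it. Write the dephased state as $\sum_i\lambda_i|2\rangle\langle2|_i\otimes\tau^{(i)}$. Direct evaluation gives

$$
F_k=-\frac{q_1}2-\frac12\sum_i\lambda_i\big[(k-1)q_1-I_c(\tau^{(i)})\big].
$$

The equality case of Eq. (B2) forces $\tau^{(i)}=\sigma^{\otimes(k-1)}$ whenever $\lambda_i>0$.

Put $\sigma_{11}=\langle1|\sigma|1\rangle>0$. By compactness, for small $c_*$ every minimizer has a site $i$ with the following property. The string with 2 at site $i$ and 1 elsewhere has probability $m\ge\sigma_{11}^{k-1}/(2k)$. Also $\tau_1\to1$ uniformly over the minimizers. For all sufficiently small $c_*$ we thus have

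$$
\tfrac12a_*^k\,m>c_*+1-\tau_1 .\tag{B6}
$$

### 5. Adding one site

We work at the critical point and drop the stars. For a minimizer $\tau$ and the site $i$ just found, put

$$
K=|1\rangle\langle2|_i\otimes|2\rangle\langle1|_{k+1},\qquad
\tau(\delta)=(1+\sqrt\delta K)(\tau\otimes\sigma)(1+\sqrt\delta K)^\dagger .
$$

Additivity of $I_c$ on products gives $F_{k+1}(\tau(0))=F_k(\tau)$, and clearly $\omega(\tau(0))=\omega(\tau)$. The diagonal of $\tau(\delta)$ changes by $O(\delta)$. So do $\omega$ and the linear term in Eq. (B5).

Let $\psi$ purify $\tau\otimes\sigma$. Each entropy in Eq. (B5) belongs to a marginal of $\xi_0+\sqrt\delta\,\xi_1$, where

$$
\xi_0=\Pi V^{\otimes(k+1)}\psi,\qquad \xi_1=\Pi V^{\otimes(k+1)}K\psi,
$$

and $\Pi$ is $\Pi_B$ or $\Pi_E$. At the last site, the marginal of $|\xi_1\rangle\langle\xi_0|$ has range in level 2 for the receiver, and in the span of $e_b,e_c$ for the environment. This range is orthogonal to the support of the unperturbed marginal, so Lemma 3 applies. The entropy changes by $\gamma\,\delta\log(1/\delta)+O(\delta)$, where the trace of the Schur complement is

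$$
\gamma=\|(P_1^\perp\otimes P_2^\perp)\xi_1\|^2 .
$$

Here $P_1$ and $P_2$ project onto the Schmidt supports of $\xi_0$, on the system considered and on all remaining systems respectively.

*Receiver.* The output string $0\cdots0\,2$ does not occur in $\xi_0$. Neither does the environment string $e_a\cdots e_a\,e_0$, because one of the first $k$ sites must keep level 2. The component of $\xi_1$ with these two strings gives

$$
\gamma_B\ge\tfrac12a^k m\,\sigma_{11}.
$$

*Environment.* Split $\xi_1$ according to the last environment label. Define

$$
T=\sqrt{a/b}\,|e_a\rangle\langle e_b|+\sqrt{u/c}\,|e_0\rangle\langle e_c|,
$$

so that $TV=V|1\rangle\langle2|$. The part with last label $e_b$ equals $(T_i\otimes\sqrt{b/a}\,|e_b\rangle\langle e_a|_{k+1})\,\xi_0$. It arises from $\xi_0$ by an operator on the environment alone, so $P_2^\perp$ annihilates it. The part with last label $e_c$ has squared norm at most $c\,\sigma_{11}$. The part with last label $e_0$ survives $\Pi_E$ only if $\tau$ has a second site in level 2, so its squared norm is at most $(1-\tau_1)\sigma_{11}$. Therefore

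$$
\gamma_E\le(c+1-\tau_1)\,\sigma_{11}.
$$

Equation (B6) gives $\gamma_B>\gamma_E$. For small $\delta>0$, it follows that

$$
\frac{F_{k+1}(\tau(\delta))}{\omega(\tau(\delta))}>\frac{F_k(\tau)}{\omega(\tau)},
$$

and so $\Lambda_{k+1}<\Lambda_k$. Choosing $c_*$ small enough for $k=1,\dots,n$ completes the proof. ∎

## References

[1] S. Lloyd, Phys. Rev. A **55**, 1613 (1997); I. Devetak, IEEE Trans. Inf. Theory **51**, 44 (2005).

[2] I. Devetak and P. W. Shor, Commun. Math. Phys. **256**, 287 (2005).

[3] T. Cubitt *et al.*, Nat. Commun. **6**, 6739 (2015); D. Elkouss and S. Strelchuk, Phys. Rev. Lett. **115**, 040501 (2015).

[4] V. Giovannetti and R. Fazio, Phys. Rev. A **71**, 032314 (2005).

[5] A. D'Arrigo, G. Benenti, G. Falci, and C. Macchiavello, Phys. Rev. A **88**, 042337 (2013).

[6] S. Chessa and V. Giovannetti, Commun. Phys. **4**, 22 (2021).

[7] R. Sk and P. K. Panigrahi, *Information capacity analysis of fully correlated multi-level amplitude damping channels*, arXiv:2305.04481.

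[8] G. Smith and P. Wu, *Additivity of quantum capacities in simple non-degradable quantum channels*, arXiv:2409.03927.

[9] S. Cocciaretto and V. Giovannetti, *Quantum capacity of multi-level amplitude damping channels in arbitrary dimension*, arXiv:2601.18960.

[10] *Single-letter quantum capacity of low-noise channels*, arXiv:2612.22841; *Quantum capacity of all low-noise channels: exact solution and high orders*, arXiv:2612.20522.

[11] Z. Tang, C. Zhu, G. Bai, and X. Wang, *Classical capacity and entanglement cost of the amplitude damping channel*, arXiv:2609.28592.

[12] P. Wu, *Classical communication over quantum channels: does entanglement help in nature?*, arXiv:2610.40585.

[13] D. Leung and G. Smith, Commun. Math. Phys. **292**, 201 (2009).

[14] G. Smith, J. A. Smolin, and A. Winter, IEEE Trans. Inf. Theory **54**, 4208 (2008).

[15] *How measurement timing shapes quantum capacity near threshold*, arXiv:2612.31349.

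[16] V. Siddhu and R. B. Griffiths, *Positivity and nonadditivity of quantum capacities using generalized erasure channels*, arXiv:2003.00583; V. Siddhu, *Entropic singularities give rise to quantum transmission*, arXiv:2003.10367.

[17] D. Petz, Q. J. Math. **39**, 97 (1988).

[18] E. H. Lieb and M. B. Ruskai, Adv. Math. **12**, 269 (1974).
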